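\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\g}{\mathbf g}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\Rec}{(\ensuremath{\mathfrak R})}
\newcommand{\Cont}{(\ensuremath{\mathfrak C})}
\newcommand{\UB}{(\ensuremath{\mathfrak U})}

\begin{document}

\title[Invariant measures for random monotone maps]{On uniqueness of invariant measures for random monotone maps of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

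\begin{abstract}
We study Markov chains on $\R$ obtained by iterating independent monotone maps. The common distribution is arbitrary, and the maps need not be continuous, invertible or increasing. We prove that such a chain has at most one invariant Radon measure, up to a constant, unless it is transient or the maps rigidly permute a locally finite system of intervals, as a lattice random walk does. For recurrent Feller chains without discrete invariant sets, the absence of such a system is also necessary for uniqueness, and there are finitely many ergodic measures. This extends a theorem of Brofferio, Buraczewski and Szarek on recurrent, proximal random walks with a discrete distribution on $\mathrm{Homeo}^+(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\g_n)_{n\ge1}$ be independent random maps of $\R$ with common distribution $\mu$. We assume throughout that each map is \emph{monotone}, that is, non-decreasing or non-increasing, and that $(g,x)\mapsto g(x)$ is jointly measurable. The products $\ell_n:=\g_n\cdots\g_1$ define a \emph{stochastic dynamical system}
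$$X_n^x:=\ell_n(x),\qquad x\in\R,\ n\ge0,$$
with Markov kernel and Green operators
$$Pf(x):=\int f(g(x))\,d\mu(g),\qquad G_n:=\sum_{k=0}^nP^k,\qquad G:=\sum_{k=0}^\infty P^k .$$
This setting includes every Borel probability on $\mathrm{Homeo}(\R)$ and, through quantile functions, every stochastically monotone kernel. The system is \emph{Feller} if $P$ preserves bounded continuous functions, as it does when the maps are continuous. A Borel set $A$ is \emph{invariant} if $P\1_A=1$ on $A$. A \emph{Radon measure} is a nonzero Borel measure $\nu$ that is finite on compact sets, and it is \emph{invariant} if $\nu P=\nu$. We ask when such a measure is unique, always meaning unique up to a constant factor.

For translations the answer is the Choquet--Deny theorem \cite{CD}. Invariant probabilities of monotone systems were studied by Dubins and Freedman \cite{DF} and by Bhattacharya and Lee \cite{BL}. For infinite measures, uniqueness is usually deduced from local contraction, which was introduced by Babillot, Bougerol and Elie \cite{BBE} for critical affine recursions; see also \cite{PW,ABP}. Kellerer \cite{Ke} treated continuous order-preserving maps on spaces with a least element, such as the half-line. Deroin, Kleptsyn, Navas and Parwani \cite{DKNP} treated symmetric walks on $\mathrm{Homeo}^+(\R)$. Gordenko \cite{Go} classified the escape behaviour of finitely supported walks on this group, and \cite{BOS} deals with invariant probabilities of non-invertible interval maps.

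To our knowledge, the most general uniqueness theorem on the line is that of Brofferio, Buraczewski and Szarek \cite[Theorem 1.1]{BBS}; compare the survey in \cite[Section 1.2]{ABP}. It gives a unique invariant Radon measure when $\mu$ is a \emph{discrete} distribution on $\mathrm{Homeo}^+(\R)$ that satisfies three conditions.
\begin{itemize}
\item[\Rec] \textbf{Recurrence.} Some compact interval is visited infinitely often by $(X_n^x)$, almost surely, for every $x$.
\item[\Cont] \textbf{Contraction.} There is a compact interval $\I$ such that, for every compact $K$, we have $\P(\ell_n(K)\subset\I)>0$ for some $n$.
\item[\UB] \textbf{Unboundedness.} The only invariant intervals are $\emptyset$ and $\R$.
\end{itemize}
For increasing homeomorphisms, \UB\ says that every point is moved in each direction with positive probability. This is the form used in \cite{BBS}.

Our goal is to remove the restrictions on $\mu$ and to replace these conditions by the actual obstructions to uniqueness. There are two, and both are visible for translations: a random walk can have a drift, or it can live on a lattice.
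\begin{itemize}
\item \textbf{Transience.} A point $x$ is \emph{transient} if $G\1_K(x)<\infty$ for every compact $K$. We write $\T$ for the set of these points. The system is \emph{transient} if $\T=\R$.
\item \textbf{Block systems.} Let $\Lambda$ be a set of at least two consecutive integers. A \emph{block system} is a family $(J_k)_{k\in\Lambda}$ of nonempty disjoint intervals, possibly points, listed from left to right, with two properties. Every bounded set meets finitely many of them. For $\mu$-almost every $g$ there is a bijection $\pi_g$ of $\Lambda$, of the form $\pi_g(k)=\pm k+2b(g)$ with $b(g)\in\Z$, such that
$$g(J_k)\subset J_{\pi_g(k)}\qquad\text{for all }k\in\Lambda .$$
\end{itemize}

\begin{thm}\label{thm:main}
Let $\mu$ be any distribution on the monotone maps of $\R$. If the system is not transient and has no block system, then no point is transient and there is at most one invariant Radon measure.
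\end{thm}

Condition \UB\ excludes block systems with $\Lambda\ne\Z$, and \Cont\ excludes those with $\Lambda=\Z$. The theorem of \cite{BBS} is therefore a special case of the following.

\begin{cor}\label{cor:CU}
Assume \Cont\ and \UB, and suppose that $G\1_K(x)=\infty$ for one point $x$ and one compact set $K$. Then there is at most one invariant Radon measure. If the system is Feller, there is exactly one.
\end{cor}

Behind Theorem \ref{thm:main} is a description of how two ergodic measures can coexist, which needs no hypothesis on the action. An invariant Radon measure $\nu$ is \emph{conservative} if $\nu(\T)=0$. This is automatic under \Rec. It is \emph{ergodic} if each of its invariant restrictions to a Borel set is $0$ or $\nu$. A set is \emph{discrete} if it has finitely many points in each compact set.

\begin{thm}\label{thm:inter}
Let $\nu_0,\nu_1$ be non-proportional, conservative, ergodic invariant Radon measures. There is a block system whose even blocks carry $\nu_0$ and whose odd blocks carry $\nu_1$. Its index set has two or three elements or equals $\Z$. If $k,l$ have the same parity, then $\P(\ell_n(J_k)\subset J_l)>0$ for some $n$. Moreover, $\supp\nu_0\cap\supp\nu_1$ is discrete.
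\end{thm}

The next theorem contains a converse to Theorem \ref{thm:main}. A \emph{minimal set} is a nonempty closed invariant set that contains no smaller one. Part (1) was proved in \cite[Theorem 1.2]{BBS} for discrete distributions on $\mathrm{Homeo}^+(\R)$ under \UB.

\begin{thm}\label{thm:min}
Assume that the system is Feller and satisfies \Rec.
\begin{enumerate}
\item Every minimal set $M$ carries a unique invariant Radon measure $\nu_M$.
\item Suppose that no nonempty discrete set is invariant. Then there are finitely many minimal sets, and every invariant Radon measure is a linear combination of the $\nu_M$. The invariant Radon measure is unique if and only if there is no block system.
\end{enumerate}
\end{thm}

For non-decreasing maps that satisfy \UB\ and have a block system, Proposition \ref{prop:induce} identifies the invariant Radon measures of a non-transient system with the finite invariant measures of a return map on a bounded interval. The examples of Section \ref{sec:ex} show that transient systems must be excluded even under \Cont\ and \UB, and that discrete invariant sets must be excluded in Theorem \ref{thm:min}(2). We make no claim about existence for systems that are not Feller.

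As an application we treat affine recursions with no assumption on moments or signs.

\begin{cor}\label{cor:aff}
Let $\g_1(x)=Ax+B$, where $(A,B)$ has any distribution on $\R^2$ with $\P(|A|<1)>0$, and suppose that no point is almost surely fixed. Then either the system is transient or it has exactly one invariant Radon measure.
\end{cor}

The proof does not use local contraction or an invariant measure for the inverse maps. We pull an interval back by the random maps and stop when its mass becomes small. The resulting truncated Green functions have locally bounded variation after normalization. Helly's theorem then yields a harmonic function of locally bounded variation that separates two given measures, so they can alternate only finitely often in a compact set.

Several ingredients have precedents. The mass of a moving interval is the martingale used in \cite{DKNP,BBS}, and the truncation resembles the filling scheme of \cite{CO}. Counting alternations of invariant sets is the idea of \cite[Lemma 4.1]{BBS}. The escape probabilities of Section \ref{sec:uniq} appear in \cite{Go}. For homeomorphisms of the circle without finite orbits, Malicet \cite{Ma} proved the analogue of Theorem \ref{thm:min}, and Malicet and Salcedo \cite{MS} obtained invariant families of intervals and harmonic functions of bounded variation.

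Theorems \ref{thm:inter}, \ref{thm:main} and \ref{thm:min} are proved in Sections \ref{sec:inter}, \ref{sec:uniq} and \ref{sec:min}, in this order.

\section{Basic notions and preliminary results}

\subsection{Intervals}
An interval is any convex subset of $\R$. The preimage of an interval under a monotone map is an interval. Every interval $J$ is the convex hull of a countable set $Q$, and for an interval $J'$ we have $g(J)\subset J'$ if and only if $g(Q)\subset J'$. Such events are therefore measurable, and it is enough to check them almost surely at each point of $J$ separately.

The \emph{hull} of a Radon measure $\lambda$ is the interval
$$\{x:\ \lambda(-\infty,x]>0\ \text{ and }\ \lambda[x,\infty)>0\}.$$
It carries $\lambda$ and is contained in every interval that carries $\lambda$.

\subsection{Invariant sets and block systems}
For a Feller system, the closure of an invariant set and the support of an invariant Radon measure are invariant. We use Lin's theorem \cite[Theorem 5.1]{Lin} in the following form. \emph{If the system is Feller, $M$ is a nonempty closed invariant set, and $G\1_K=\infty$ on $M$ for some compact $K$, then $M$ carries an invariant Radon measure.}

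\begin{lem}\label{lem:blocks}
Let $(J_k)_{k\in\Lambda}$ be a block system.
\begin{enumerate}
\item If $\Lambda\neq\Z$, then \UB\ fails. If $\Lambda=\Z$, then \Cont\ fails.
\item The sets $M_{\rm ev}=\bigcup_{k\ \rm even}\overline{J_k}$ and $M_{\rm odd}=\bigcup_{k\ \rm odd}\overline{J_k}$ are closed, and their intersection is discrete. They are invariant if the system is Feller.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Lambda\ne\Z$, then $\pi_g$ is the identity or the reflection of a finite set of odd cardinality. So some block is invariant. If $\Lambda=\Z$, note that $\ell_n$ sends different blocks into different blocks, whereas $\I$ meets only finitely many. This proves (1). Part (2) follows from local finiteness, since a point of the intersection is an endpoint of a block.
\end{proof}

\subsection{The Green function}
Let $U$ be a compact interval and $a_n=\sup_xG_n\1_U(x)$. For a stopping time $T$, the strong Markov property gives
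\begin{equation}\label{eq:markov}
\E\sum_{T\le k\le n}\1_U(X_k^x)\le\P(T<\infty)\,a_n .
\end{equation}
Stopping at the first visit to $U$ shows in the same way that $a_n=\sup_{x\in U}G_n\1_U(x)$.

\begin{lem}\label{lem:escape}
Suppose that there are $m\ge1$ and $p>0$ such that
\begin{equation}\label{eq:escape}
\P(X_n^x\notin U\text{ for all }n\ge m)\ge p
\end{equation}
for all $x\in U$. Then $G\1_U\le m/p$.
\end{lem}

\begin{proof}
Let $N$ be the number of visits to $U$. The Markov property at the visit numbered $jm+1$ gives $\P(N>(j+1)m)\le(1-p)\P(N>jm)$. Hence $\E N\le m/p$.
\end{proof}

\subsection{Conservative measures and the Ratio Ergodic Theorem}
Let $\nu$ be a conservative invariant Radon measure. Fix a bounded function $\Phi\in L^1(\nu)$ that has a positive lower bound on each compact set. Then $G\Phi=\infty$ outside $\T$, so $P$ is a conservative positive contraction of $L^1(\nu)$. We need two classical facts; see \cite{CO} and \cite[Chapter 3]{Kr}. By Hopf's theorem, for every Borel $f\ge0$,
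\begin{equation}\label{eq:hopf}
Gf=\infty\quad\nu\text{-a.e. on }\{f>0\}.
\end{equation}
By the Chacon--Ornstein theorem, for every $f\in L^1(\nu)$,
\begin{equation}\label{eq:CO}
Lf:=\lim_{n\to\infty}\frac{G_nf}{G_n\Phi}\ \text{ exists and is finite $\nu$-a.e.},\qquad\int\Phi\,Lf\,d\nu=\nu(f).
\end{equation}

\begin{lem}\label{lem:harm}
Let $\nu$ be conservative, and let $h\ge0$ be a bounded Borel function with $Ph\ge h$, for instance the indicator of an invariant set. Then $h(X_1^x)=h(x)$ almost surely for $\nu$-a.e.\ $x$. The restriction of $\nu$ to any set $\{h\in B\}$, with $B$ Borel, is invariant.
\end{lem}

\begin{proof}
The function $v(x)=\E(h(X_1^x)-h(x))^2$ satisfies $v\le P(h^2)-h^2$. So $Gv\le\|h\|_\infty^2$, and $v=0$ a.e.\ by \eqref{eq:hopf}. For $A=\{h\in B\}$ and $f\ge0$ it follows that $\nu(\1_APf)=\nu(P(\1_Af))=\nu(\1_Af)$.
\end{proof}

\section{Interlacing of ergodic measures. Proof of Theorem \ref{thm:inter}}\label{sec:inter}

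The theorem will follow from Propositions \ref{prop:BV} and \ref{prop:blocks}. Both use the preimages of a bounded interval $U$,
\begin{equation}\label{eq:W}
W_0=U,\qquad W_n=\g_n^{-1}(W_{n-1}).
\end{equation}
These are random intervals, and $P^n\1_U(x)=\P(x\in W_n)$. We write $\Var_K$ for the total variation on $K$.

\begin{lem}\label{lem:key}
Let $\nu$ be a conservative invariant Radon measure, $U$ a nonempty bounded interval and $\delta>0$. There are bounded Borel functions $f$ and $u_n\ge0$ such that:
\begin{enumerate}
\item $|Pu_n-u_n|\le1$ and $\sup_\R u_n=\sup_Uu_n$;
\item $\nu(|\1_U-f|)\le\delta$, and $u_n/G_n\Phi\to Lf$ $\nu$-a.e.;
\item for every compact interval $K$ there is a compact interval $K'$, depending only on $K$, $\nu$ and $\delta$, with
$$\sup_Ku_n+\Var_Ku_n\le\frac6\delta\int_{K'}u_n\,d\nu\qquad\text{for all }n .$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma=\inf\{n\ge0:\nu(W_n)<\delta\}$ and define
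$$w_k(x)=\P(\sigma>k,\ x\in W_k),\qquad r_k(x)=\P(\sigma=k,\ x\in W_k),$$
$$u_n=\sum_{k\le n}w_k,\qquad r^{(n)}=\sum_{k\le n}r_k,\qquad r=\sum_{k\ge0}r_k,\qquad f=\1_U-r .$$
We have $w_0+r_0=\1_U$. Since $\g_{k+1}$ is independent of $W_k$ and of $\{\sigma>k\}$, we also have $Pw_k=w_{k+1}+r_{k+1}$. Summing, with $u_{-1}=0$, we get
\begin{equation}\label{eq:rec}
u_n=\1_U-r^{(n)}+Pu_{n-1}.
\end{equation}

\textbf{Proof of (1).} By \eqref{eq:rec}, $Pu_n-u_n=w_{n+1}+r^{(n+1)}-\1_U$. Here $0\le w_{n+1}+r^{(n+1)}\le1$, because this is a sum of probabilities of disjoint events. Outside $U$, \eqref{eq:rec} gives $u_n\le\sup_\R u_{n-1}$. Since $u_{n-1}\le u_n$, the equality of the suprema follows by induction.

\textbf{Proof of (2).} We have $0\le r\le1$ and $\nu(r)=\E[\nu(W_\sigma);\sigma<\infty]\le\delta$. Iterating \eqref{eq:rec} gives $G_n\1_U-u_n=\sum_{j\le n}G_{n-j}r_j$. Hence, for $n\ge m$,
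$$G_nr^{(m)}-m\le G_n\1_U-u_n\le G_nr .$$
Divide by $G_n\Phi$ and let $n\to\infty$. All limit points of the middle term lie between $Lr^{(m)}$ and $Lr$, $\nu$-a.e. By \eqref{eq:CO},
$$\int\Phi\,(Lr-Lr^{(m)})\,d\nu=\nu(r-r^{(m)})\to0,$$
so $Lr^{(m)}\uparrow Lr$ a.e. This proves (2).

\textbf{Proof of (3).} Let $K=[s,t]$. Choose $t'>t$ such that $\nu(t,t']\ge\delta$ or $\nu(t',\infty)\le\delta/4$. Choose $s'<s$ in the same way on the left, and put $K'=[s',t']$.

Let $W$ be an interval that meets $K$ and has $\nu(W)\ge\delta$. If $W$ extends beyond $K'$ on a side where the first alternative holds, then $\nu(W\cap K')\ge\delta$. Otherwise $\nu(W\setminus K')\le\delta/2$. In both cases $\nu(W\cap K')\ge\delta/2$. Consequently every interval $W$ with $\nu(W)\ge\delta$ satisfies
$$\sup_K\1_W+\Var_K\1_W\le3\cdot\1_{\{W\cap K\ne\emptyset\}}\le\frac6\delta\,\nu(W\cap K').$$
Now $u_n=\E\sum_{k\le n,\,k<\sigma}\1_{W_k}$, and every interval in this sum has mass at least $\delta$. Summing and taking expectations gives (3).
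\end{proof}

\begin{prop}\label{prop:BV}
Let $\nu_0,\nu_1$ be non-proportional conservative invariant Radon measures. There is a function $h:\R\to[0,1]$ of locally bounded variation such that $Ph=h$ and $h$ is not $(\nu_0+\nu_1)$-a.e.\ constant.
\end{prop}

\begin{proof}
Put $\nu=\nu_0+\nu_1$. There are bounded intervals $U,U'$ with $\nu_0(U)\nu_1(U')\ne\nu_0(U')\nu_1(U)$. In particular $\nu(U)>0$. Apply Lemma \ref{lem:key} to $\nu$ and to each of them, obtaining $(f,u_n)$ and $(f',u_n')$. We take $\delta$ so small that $\nu(f)>0$ and
\begin{equation}\label{eq:det}
\nu_0(f)\,\nu_1(f')\ne\nu_0(f')\,\nu_1(f).
\end{equation}
Let $c_n=\max(\sup u_n,\sup u_n')$. Since $\nu(f)>0$, we have $Lf>0$ on a set of positive measure. So $c_n\to\infty$ by Lemma \ref{lem:key}(2).

The functions $u_n/c_n$ and $u_n'/c_n$ take values in $[0,1]$. By Lemma \ref{lem:key}(3), their variations on $K$ are at most $6\nu(K')/\delta$. By Helly's selection theorem they converge at every point, along a common subsequence, to functions $h$ and $h'$ of locally bounded variation. Lemma \ref{lem:key}(1) and dominated convergence give $Ph=h$ and $Ph'=h'$.

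If $K\supset U\cup U'$, parts (1) and (3) of the lemma give $c_n\le\frac6\delta\int_{K'}(u_n+u_n')\,d\nu$. Therefore
\begin{equation}\label{eq:nonzero}
\int_{K'}(h+h')\,d\nu\ge\delta/6 .
\end{equation}

Suppose that $h=c$ and $h'=c'$ $\nu$-a.e.\ for some constants $c,c'$. They are not both zero, by \eqref{eq:nonzero}. Passing to the limit in the identity
$$\frac{u_n'}{c_n}\cdot\frac{u_n}{G_n\Phi}=\frac{u_n}{c_n}\cdot\frac{u_n'}{G_n\Phi},$$
we obtain $c'Lf=c\,Lf'$ $\nu$-a.e. Multiply by $\Phi$, integrate with respect to $\nu_i$, and apply \eqref{eq:CO} to $\nu_i$. This gives $c'\nu_i(f)=c\,\nu_i(f')$ for $i=0,1$, contradicting \eqref{eq:det}. Hence $h$ or $h'$ has the required properties.
\end{proof}

\begin{prop}\label{prop:blocks}
Let $h$ have locally bounded variation and let $s<t$. Let $\lambda_0,\lambda_1$ be conservative invariant Radon measures, one carried by $\{h\le s\}$ and the other by $\{h\ge t\}$. Then there is a block system whose even blocks carry $\lambda_0$, whose odd blocks carry $\lambda_1$, and all of whose blocks have positive mass for $\lambda=\lambda_0+\lambda_1$.
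\end{prop}

\begin{proof}
\textbf{Step 1. The intervals.} Let $A_i$ be the one of the two level sets that carries $\lambda_i$. Call two points of $A_0\cup A_1$ equivalent if the closed interval between them meets only one of $A_0,A_1$. The classes are linearly ordered, and each is contained in one $A_i$. If a compact interval $K$ meets $N$ classes, it contains an increasing sequence of $N$ points lying alternately in $A_0$ and $A_1$. So $(N-1)(t-s)\le\Var_Kh$, and the classes form a locally finite family.

Discard the $\lambda$-null classes. Merge each maximal run of the remaining classes that lie in the same $A_i$, and replace it by the hull of the restriction of $\lambda$ to it. We obtain a locally finite increasing family of disjoint intervals $(J_k)_{k\in\Lambda}$ of positive mass, indexed by at least two consecutive integers. Each $J_k$ is the hull of $\lambda|_{J_k}$. We number them so that the even ones carry $\lambda_0$ and the odd ones carry $\lambda_1$.

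\textbf{Step 2. Preimages of the intervals.} If $\lambda_i(N)=0$, invariance gives $\lambda_i(g^{-1}N)=0$ for a.e.\ $g$. So, for a.e.\ $g$, the sets $g^{-1}J_k$ cover $\lambda$-almost all of $\R$, and $\lambda(g^{-1}J_k\cap J_j)=0$ whenever $j$ and $k$ have different parities.

Since $g^{-1}J_k$ is an interval, it cannot meet two intervals $J_j$ of the parity of $k$: it would then contain one of the other parity. Thus there are two possibilities. Either $g^{-1}J_k$ is $\lambda$-null, and we put $\rho_g(k)=\dagger$. Or it is contained, up to a null set, in a unique $J_j$, and we put $\rho_g(k)=j$. In the second case $j$ and $k$ have the same parity. By the covering property, every $j\in\Lambda$ is a value of $\rho_g$.

\textbf{Step 3. No interval has a null preimage.} Put $\rho_g(\dagger)=\dagger$ and $J_\dagger=\emptyset$. Fix $k\in\Lambda$ and consider the countable Markov chain
$$Z_0=k,\qquad Z_n=\rho_{\g_n}(Z_{n-1}).$$
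Take a bounded interval $U\subset J_k$ with $\lambda(U)>0$, and define $W_n$ by \eqref{eq:W}. Up to a null set, $W_n\setminus J_{Z_n}$ is contained in $\g_n^{-1}(W_{n-1}\setminus J_{Z_{n-1}})$. By independence and invariance, induction gives $\E\,\lambda(W_n\setminus J_{Z_n})=0$. Therefore, by \eqref{eq:hopf},
$$\infty=\int_UG\1_U\,d\lambda=\sum_n\E\,\lambda(W_n\cap U)\le\lambda(U)\sum_n\P(Z_n=k).$$
So $k$ is a recurrent state. As $\dagger$ is absorbing, $\rho_g(k)\neq\dagger$ for a.e.\ $g$.

\textbf{Step 4. Conclusion.} For a.e.\ $g$ we now have a surjection $\rho_g:\Lambda\to\Lambda$. It is monotone because $g$ is. It preserves parity, so $\rho_g(k)\ne\rho_g(k+1)$. Hence it is a monotone bijection, and its inverse $\pi_g$ has the form $k\mapsto\pm k+2b$. By the covering property, the interval $g^{-1}J_{\pi_g(k)}$ contains $\lambda$-almost all of $J_k$. It therefore contains the hull $J_k$, that is, $g(J_k)\subset J_{\pi_g(k)}$.
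\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inter}]
Take $h$ from Proposition \ref{prop:BV}. By Lemma \ref{lem:harm} and ergodicity, $h$ is $\nu_i$-a.e.\ constant for $i=0,1$, and the two constants differ. Proposition \ref{prop:blocks} provides the block system. By Lemma \ref{lem:blocks}(2), the supports have a discrete intersection.

Let $k,l$ be even, say. The set $\{G\1_{J_l}=0\}$ is invariant and disjoint from $J_l$. It is $\nu_0$-null by Lemma \ref{lem:harm} and ergodicity. So some point of $J_k$ reaches $J_l$ with positive probability, which gives $\P(\ell_n(J_k)\subset J_l)>0$ for some $n$.

If $\Lambda\ne\Z$, the only possible $\pi_g$ other than the identity is the reflection of a finite set of odd cardinality. Transitivity on each parity class then forces $|\Lambda|\le3$.
\end{proof}

\section{Uniqueness of an invariant measure: Proof of Theorem \ref{thm:main}}\label{sec:uniq}

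It remains to pass from one non-transient point to all points. Put $\varepsilon(g)=1$ if $g$ is non-decreasing and $\varepsilon(g)=-1$ otherwise. The process
$$Y_n^x:=\varepsilon(\g_1)\cdots\varepsilon(\g_n)\,X_n^x$$
is non-decreasing in $x$. So the functions $p_\pm(x):=\P(Y_n^x\to\pm\infty)$ are monotone, with $p_+$ non-decreasing and $p_-$ non-increasing. They satisfy
\begin{equation}\label{eq:ppm}
p_\pm(x)=\int p_{\pm\varepsilon(g)}(g(x))\,d\mu(g).
\end{equation}

\begin{lem}\label{lem:two}
Let $U$ be a compact interval with $a_n=\sup_xG_n\1_U(x)\to\infty$. If $z_1,z_2$ are transient points and $U\subset[z_1,z_2]$, then $p_-(z_1)=p_+(z_2)=1$.
\end{lem}

\begin{proof}
For a compact interval $H=[s,t]$, let $H_n$ be the compact interval with endpoints $X_n^s$ and $X_n^t$. It contains $\ell_n(H)$. Put $T(H,K)=\inf\{n:H_n\supset K\}$ and $I=[z_1,z_2]$.

\textbf{Step 1.} Let $K$ be a compact interval whose interior contains $U$, and let $C_K=G\1_K(z_1)+G\1_K(z_2)<\infty$. If $x\in U$ and $X_k^x\in U$, then either an endpoint of $I_k$ lies in $K$ or $I_k\supset K$. By \eqref{eq:markov},
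$$a_n\le C_K+\P(T(I,K)<\infty)\,a_n ,$$
so $T(I,K)<\infty$ a.s. Since $K$ can be taken arbitrarily large, almost surely every compact set is contained in $I_n$ for infinitely many $n$.

\textbf{Step 2.} We show that $I_j$ meets $I$ a.s.\ for every $j$. Fix $u\in U$ and define
$$\gamma_n(H)=\sum_{k\le n}\P(\min H_k\le u<\max H_k).$$
For $H=[s,t]$, the $k$-th event has indicator $|\1_{\{X_k^s\le u\}}-\1_{\{X_k^t\le u\}}|$. Since $x\mapsto\1_{\{X_k^x\le u\}}$ is monotone, $\gamma_n$ is a nonnegative additive function of the interval. The alternative in Step 1 gives $\gamma_n(I)\ge a_n-C_K\to\infty$. The Markov property at $T(H,K)$ gives, for all compact intervals $H,K$ and $n\ge m$,
\begin{equation}\label{eq:gamma}
\gamma_n(H)\ge\P(T(H,K)\le m)\,(\gamma_n(K)-m).
\end{equation}

Suppose that $\P(I_j\cap I=\emptyset)>0$. Then $\P(I_j\subset I')>0$ for some compact interval $I'$ disjoint from $I$. Let $K$ be a compact interval containing $I\cup I'$. On the event $\{I_j\subset I'\}$, Step 1 shows that the maps $\g_{j+1},\g_{j+2},\dots$ almost surely stretch $I'$ over $K$ at some time. These maps are independent of the event, so $T(I',K)<\infty$ a.s.

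Choose $m$ such that $\{T(I,K)\le m\}$ and $\{T(I',K)\le m\}$ both have probability at least $2/3$. By \eqref{eq:gamma}, for large $n$,
$$\gamma_n(K)\ge\gamma_n(I)+\gamma_n(I')\ge\tfrac43(\gamma_n(K)-m).$$
Thus $\gamma_n(I)\le\gamma_n(K)\le4m$, a contradiction.

\textbf{Step 3.} By Step 2, $\max I_n\ge z_1$ and $\min I_n\le z_2$. Both endpoints of $I_n$ eventually leave every compact set, so $\max I_n\to+\infty$ and $\min I_n\to-\infty$ a.s. Finally, $Y_n^{z_2}$ equals $\max I_n$ or $-\min I_n$, and $Y_n^{z_1}$ equals $\min I_n$ or $-\max I_n$.
\end{proof}

\begin{prop}\label{prop:dich}
If $\T\neq\emptyset$ and $\T\ne\R$, then there is a block system.
\end{prop}

\begin{proof}
Since $\T\neq\R$, there is a compact interval $U$ on which $G\1_U$ is unbounded or infinite. Let $q=\P(\varepsilon(\g_1)=-1)$, and consider the intervals
$$J_\pm=\{p_\pm=1\},\qquad F_\pm=\{p_\pm=0\}.$$
By \eqref{eq:ppm}, for a.e.\ $g$ we have
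\begin{equation}\label{eq:JF}
g(J_\pm)\subset J_{\pm\varepsilon(g)},\qquad g(F_\pm)\subset F_{\pm\varepsilon(g)} .
\end{equation}

We first show that $J_+\cup J_-\ne\emptyset$. The set $\T$ is invariant, because $PG\1_K\le G\1_K$. Also $|X_n^z|\to\infty$ a.s.\ for $z\in\T$. If $\T$ is unbounded on both sides, Lemma \ref{lem:two} applies. Suppose instead that $\T$ is bounded below, say, and take $z\in\T$. Then $X_n^z\to+\infty$ a.s.

This forces $q=0$. Otherwise there is $c$ such that, for infinitely many $n$, the map $\g_{n+1}$ is non-increasing and $\g_{n+1}(0)\le c$. For such $n$ we have $X_{n+1}^z\le c$ as soon as $X_n^z\ge0$. Hence $q=0$ and $z\in J_+$.

By symmetry we may assume $J_+\ne\emptyset$. If $q>0$, then also $J_-\ne\emptyset$ by \eqref{eq:JF}. We obtain a block system in two cases. If $q=0$ and $F_+\ne\emptyset$, take $(F_+,J_+)$. If $q>0$ and $F_+\cap F_-\neq\emptyset$, take $(J_-,F_+\cap F_-,J_+)$.

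In the remaining cases we verify \eqref{eq:escape} on $U$, which contradicts Lemma \ref{lem:escape}. If $p_+(c)>0$, monotonicity of $Y_n^x$ shows that \eqref{eq:escape} holds for all $x\ge c$, with the same $m$ and $p$. If $p_-(c)>0$, it holds likewise for all $x\le c$.

If $q=0$ and $F_+=\emptyset$, take $c=\min U$. Let $q>0$ and $F_+\cap F_-=\emptyset$. If some $c$ has $p_+(c)>0$ and $p_-(c)>0$, we are done. Otherwise $F_+\supset J_-$ and $F_-\supset J_+$ are complementary half-lines. One of them is closed, say $F_-=[c,\infty)$. Then $p_+(c)>0$, so \eqref{eq:escape} holds on $F_-$. By \eqref{eq:JF}, each $x\in F_+$ is sent into $F_-$ with probability $q$. So \eqref{eq:escape} holds on all of $\R$, with constants $m+1$ and $qp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:dich} we have $\T=\emptyset$, so every invariant Radon measure is conservative. Suppose that $\nu_0,\nu_1$ are two non-proportional ones. Put $\nu=\nu_0+\nu_1$ and take $h$ from Proposition \ref{prop:BV}. There are $s<t$ such that $\{h\le s\}$ and $\{h\ge t\}$ both have positive $\nu$-measure. The restrictions of $\nu$ to these sets are invariant by Lemma \ref{lem:harm}. Proposition \ref{prop:blocks} then produces a block system, contrary to the assumption.
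\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CU}]
By Lemma \ref{lem:blocks}(1) there is no block system, so Theorem \ref{thm:main} gives uniqueness and $\T=\emptyset$. By \Cont, for every compact $K$ there are $m$ and $p>0$ with $P^m\1_\I\ge p\1_K$. Then $G\1_\I\ge p\,G\1_K$. Hence $G\1_\I=\infty$ everywhere, and Lin's theorem gives existence in the Feller case.
\end{proof}

\section{Systems with several invariant measures. Proof of Theorem \ref{thm:min}}\label{sec:min}

\subsection{Minimal sets}
Assume that the system is Feller and satisfies \Rec. Every nonempty closed invariant set meets the compact interval in \Rec. By compactness and Zorn's lemma it contains a minimal set, and by Lin's theorem it carries an invariant Radon measure. All invariant Radon measures are conservative.

\begin{proof}[Proof of Theorem \ref{thm:min}]
\textbf{Proof of (1).} Suppose that $M$ carries two non-proportional invariant Radon measures. As in the proof of Theorem \ref{thm:main}, we obtain invariant measures $\lambda_0,\lambda_1$ on $M$, carried by the even and the odd blocks of a block system. By minimality both have support $M$, so $M$ is discrete by Lemma \ref{lem:blocks}(2). Every point of $M$ is then an atom of both measures, which is impossible. Thus $\nu_M$ is unique, and in particular ergodic.

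\textbf{Proof of (2): finiteness.} Suppose that $N_1,N_2,\dots$ are distinct minimal sets. After passing to a subsequence, they converge in the sense of Kuratowski to a closed set $N$. This means that each point of $N$ is a limit of points $x_j\in N_j$, and each compact set disjoint from $N$ meets finitely many $N_j$. The set $N$ is nonempty by \Rec\ and invariant by the Feller property. Choose a minimal set $M\subset N$. We may assume $M\ne N_j$ for all $j$.

Apply Theorem \ref{thm:inter} to $\nu_M$ and $\nu_{N_j}$, and let $\mathcal P_j$ be the family of even blocks. Their closures cover $M$ and their interiors avoid $N_j$. Since $M$ is not discrete, the interior of some $J\in\mathcal P_1$ contains five points $y_1<\dots<y_5$ of $M$.

We claim that $J$ meets at most two members of $\mathcal P_j$. If not, the $j$-th block system is indexed by $\Z$, and $J$ meets three consecutive members of $\mathcal P_j$. With positive probability, some $\ell_n$ sends the middle one into any prescribed member of $\mathcal P_j$. It then sends the two neighbours into the neighbours of that member, and it sends $J$ into a member of $\mathcal P_1$.

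So any three consecutive members of $\mathcal P_j$ meet a common member of $\mathcal P_1$, which must contain the middle one. The members of $\mathcal P_1$ are disjoint, so one of them contains all members of $\mathcal P_j$ and equals $\R$. This is impossible, and the claim follows.

By the claim, for each $j$ three consecutive points $y_{i-1},y_i,y_{i+1}$ lie in the closure of one member of $\mathcal P_j$. Hence $N_j$ avoids $(y_{i-1},y_{i+1})$ for some $i\in\{2,3,4\}$. For large $j$ this contradicts $y_2,y_3,y_4\in N$.

\textbf{Proof of (2): decomposition.} Minimal sets are disjoint. By Lemma \ref{lem:harm} and part (1), the restriction of an invariant measure to a minimal set $M$ is a multiple of $\nu_M$. It remains to exclude invariant Radon measures that vanish on all minimal sets.

Suppose that there are such measures, and choose one, $\nu$, whose support contains the fewest minimal sets. Let $M$ be one of these sets, and apply Proposition \ref{prop:BV} to $\nu$ and $\nu_M$. The function $h$ equals a constant $c$ $\nu_M$-a.e. So for some $\eta>0$ the restriction $\nu'$ of $\nu$ to $\{|h-c|\ge\eta\}$ is nonzero, and it is invariant by Lemma \ref{lem:harm}.

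At each point of $M\cap\supp\nu'$ the oscillation of $h$ is at least $\eta$. Since $h$ has locally bounded variation, this invariant set is discrete, hence empty. So $\supp\nu'$ contains fewer minimal sets than $\supp\nu$, a contradiction.

\textbf{Proof of (2): the criterion.} If there is no block system, uniqueness follows from Theorem \ref{thm:main}. If there is one, the invariant set $M_{\rm ev}\cap M_{\rm odd}$ of Lemma \ref{lem:blocks} is discrete, hence empty. Then $M_{\rm ev}$ and $M_{\rm odd}$ carry two different invariant Radon measures.
\end{proof}

\subsection{Reduction to a bounded interval}
Assume now that the maps are non-decreasing, that \UB\ holds, and that the system is not transient and has a block system. No continuity is needed. Then $\Lambda=\Z$ and $\pi_g(k)=k+2b(g)$, where $b$ is not almost surely zero. If the support of the law of $b$ generates $d\Z$, we keep only the blocks $J_{2dk}$ and $J_{2dk+1}$. So we may assume $d=1$.

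The bounded intervals
$$H_k=\conv(J_{2k}\cup J_{2k+2})\setminus J_{2k+2}$$
form a partition of $\R$. Put $\beta_n=b(\g_1)+\dots+b(\g_n)$. By monotonicity,
\begin{equation}\label{eq:H}
X_n^x\in H_{k+\beta_n}\cup J_{2(k+\beta_n)+2}\qquad\text{for }x\in H_k .
\end{equation}
Since the system is not transient, $(\beta_n)$ is a recurrent, irreducible random walk on $\Z$. Hence $\T=\emptyset$. Let $\tau=\inf\{n\ge1:\beta_n=0\}$, and let $P_\tau$ be the Markov kernel of the random map $\ell_\tau$.

\begin{prop}\label{prop:induce}
Under these assumptions, $\nu\mapsto\nu|_{H_0}$ is a bijection from the invariant Radon measures onto the nonzero finite $P_\tau$-invariant measures carried by $H_0$.
\end{prop}

\begin{proof}
For a finite measure $\rho$ on $H_0$, put $\rho^*(A)=\int\E\sum_{n<\tau}\1_A(X_n^x)\,d\rho(x)$. Then
\begin{equation}\label{eq:cycle}
\rho^*P+\rho=\rho^*+\rho P_\tau .
\end{equation}
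The walk $(\beta_n)$ visits each integer once on average at times $0\le n<\tau$. So if $X_n^x\in H_{\beta_n}$ for all $n<\tau$, a.s.\ for $\rho$-a.e.\ $x$, then
\begin{equation}\label{eq:mass}
\rho^*|_{H_0}=\rho\qquad\text{and}\qquad\rho^*(H_k)=\rho(H_0)\ \text{ for all }k .
\end{equation}

Let $\nu$ be invariant and $\rho=\nu|_{H_0}$. Apply Lemma \ref{lem:harm} to the union of the even blocks. Together with \eqref{eq:H}, it gives $X_n^x\in H_{k+\beta_n}$ a.s.\ for $\nu$-a.e.\ $x\in H_k$. Thus \eqref{eq:mass} holds, and $\nu(H_k)=\E\,\nu(H_{k-\beta_1})$. By recurrence of $(\beta_n)$, the mass $\nu(H_k)$ does not depend on $k$. Iterating the identity $\nu=\rho+(\nu P)|_{\R\setminus H_0}$ gives $\nu\ge\rho^*$. So $\nu=\rho^*$ by \eqref{eq:mass}, and $\rho P_\tau=\rho$ by \eqref{eq:cycle}.

Conversely, let $\rho=\rho P_\tau$ be nonzero, finite and carried by $H_0$. If $X_n^x\in J_{2\beta_n+2}$ for some $n<\tau$, then $X_\tau^x\in J_2$. This has probability zero for $\rho$-a.e.\ $x$. So \eqref{eq:mass} holds by \eqref{eq:H}, and $\rho^*$ is an invariant Radon measure that extends $\rho$.
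\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Affine recursions}
\begin{proof}[Proof of Corollary \ref{cor:aff}]
Choose $r<1$ and $R$ with $\P(|A|\le r,\ |B|\le R)>0$. Then \Cont\ holds with $\I=\{x:|x|\le1+R/(1-r)\}$. By Theorem \ref{thm:main} and the existence argument for Corollary \ref{cor:CU}, it is enough to show that there is no block system.

Suppose that there is one. Then $A\ne0$ a.s., so the support of $\mu$ contains a map $g_0$ whose slope has modulus in $(0,1)$. This map preserves every closed invariant set. Its fixed point $x_0$ therefore belongs to $D=M_{\rm ev}\cap M_{\rm odd}$. For $x\in D$, the points $g_0^n(x)$ converge to $x_0$ within the discrete set $D$, so $x=x_0$ by injectivity. Hence $D=\{x_0\}$, and $x_0$ is almost surely fixed, contrary to the assumption.
\end{proof}

\subsection{Counterexamples}

\subsubsection{Transient systems}
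Let $B$, $N$ and $\theta$ be independent. Suppose that $B$ takes each of the values $-1,0,1$ with positive probability and $\E B>0$, that the law of $N$ has support $\{1,2,\dots\}$, and that $\theta$ is uniform on $[0,2\pi]$. Consider the random diffeomorphism
$$g(x)=x+B+\tfrac12\sin(x/N+\theta).$$
Condition \UB\ clearly holds. For $B=0$ and $\theta=\pi$, the iterates of $g$ converge to $0$ uniformly on compact subsets of $(-\pi N,\pi N)$. By continuity in $\theta$, \Cont\ holds too.

For every $x$, the increment $g(x)-x$ has the law of $\xi=B+\frac12\sin\theta$. So $P$ is the kernel of a random walk with positive drift. There is $\alpha>0$ with $\E e^{-\alpha\xi}=1$, and both $dx$ and $e^{\alpha x}dx$ are invariant. Thus transience cannot be allowed in Theorem \ref{thm:main} or Corollary \ref{cor:CU}.

\subsubsection{Discrete invariant sets}
The following variant of \cite[Section 5.3.3]{BBS} shows that, when a discrete set is invariant, uniqueness is not determined by the support of $\mu$.

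Identify $(0,1)$ with $\R$ by an increasing homeomorphism. Then $f_1(y)=y/2$ and $f_2(y)=2y+1$ become homeomorphisms of $[0,1]$. Extend them to homeomorphisms $F_1,F_2$ of $\R$ that commute with integer translations. Let $g=F_i+B$, where $B=\pm1$ with equal probabilities and, independently, $i=1$ with probability $p\in(0,1)$.

Conditions \Rec\ and \UB\ hold. The sets $J_{2k}=\{k\}$ and $J_{2k+1}=(k,k+1)$ form a block system, and the counting measure on $\Z$ is invariant. By Proposition \ref{prop:induce}, there is a second invariant Radon measure exactly when $P_\tau$ has an invariant probability on $(0,1)$.

If $p>1/2$, the affine recursion generated by $f_1,f_2$ has negative Lyapunov exponent and hence an invariant probability. This probability is also $P_\tau$-invariant, because $\tau$ is independent of the indices $i$. So uniqueness fails.

If $p<1/2$, the distance in the coordinate $y$ between any two distinct trajectories tends to infinity a.s. Two trajectories started independently from a $P_\tau$-invariant probability have a tight distance at the successive return times. Such a probability must therefore be a point mass. It would be fixed by both $f_1^2$ and $f_2^2$, which is impossible. So uniqueness holds.

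\end{document}
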